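\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak H}
\newcommand{\D}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Ek}{\mathcal E_{\rm kin}}
\newcommand{\Ep}{\mathcal E_{\rm pot}}
\newcommand{\EH}{\mathcal E_H}
\newcommand{\FT}{\mathcal F_T}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp temperature thresholds in gravitational Hartree systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gravitational Hartree free energy at fixed mass, with an entropy generated by a strictly convex $C^1$ function $\beta$ such that $\beta(0)=\beta'(0)=0$. Minimizers are shown to exist, and to form an orbitally stable set, at all temperatures below the maximal temperature $T^*$, with no growth condition on $\beta$. This answers a question of Aki, Dolbeault and Sparber. We determine $T^*$ up to a universal factor: it is finite if and only if $\liminf_{s\to0}\beta(s)/s^{5/3}>0$. For $\beta(s)=s^p$, existence is decided for every $p>1$, also at $T=T^*$, and $T^*$ is computed for $p=5/3$ and for $p$ close to $1$. We also show that minimizers are in general not unique.
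\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the ground states of the \emph{gravitational Hartree system at positive temperature}, a mean-field model for boson stars. The states are the elements of the cone
\[
\A:=\big\{\rho\ge0\ \text{on}\ L^2(\R^3)\ :\ L\,\rho\,L\in\mathfrak S_1\big\}\,,\qquad L:=(1-\Delta)^{1/2}\,,
\]
where $\mathfrak S_1$ is the trace class. Distances in $\A$ are measured by $\norm{L\,(\rho-\sigma)\,L}_{\mathfrak S_1}$. We write $\rho=\sum_{j\ge0}\lambda_j\,|\psi_j\rangle\langle\psi_j|$ with orthonormal $\psi_j$ and $\lambda_0\ge\lambda_1\ge\dots\ge0$. A state is \emph{pure} if its rank is one and \emph{mixed} if its rank is larger. Its density, potential and mean-field Hamiltonian are
\[
n_\rho:=\sum_j\lambda_j\,|\psi_j|^2\,,\qquad V_\rho:=n_\rho*|\cdot|^{-1}\,,\qquad H_\rho:=-\Delta-V_\rho\,.
\]
With $D(f,h):=\iint f(x)\,h(y)\,|x-y|^{-1}\,\D x\,\D y$, the \emph{Hartree energy} and the \emph{free energy} at temperature $T\ge0$ read
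\[
\EH[\rho]:=\Ek[\rho]-\Ep[\rho]=\tr(-\Delta\,\rho)-\tfrac12\,D(n_\rho,n_\rho)\,,\qquad\FT[\rho]:=\EH[\rho]+T\tr\beta(\rho)\,.
\]
Throughout the paper we assume that
\begin{itemize}
\item[($\beta$1)] $\beta\in C^1([0,\infty))$ is strictly convex,
\item[($\beta$2)] $\beta(0)=\beta'(0)=0$.
\end{itemize}
Given a mass $M>0$, we are interested in
\[
i_{M,T}:=\inf_{\rho\in\A_M}\FT[\rho]\,,\qquad\A_M:=\{\rho\in\A\ :\ \tr\rho=M\}\,.
\]
Minimizers are stationary solutions of
\begin{equation}\label{flow}
i\,\frac{\D}{\D t}\rho(t)=[H_{\rho(t)},\rho(t)]\,.
\end{equation}
By a solution of \eqref{flow} we always mean one in $\A$ that conserves $\EH$ and the eigenvalues $\lambda_j$. The \emph{maximal temperature} and the \emph{critical temperature} are
\[
T^*:=\sup\{T\ge0\ :\ i_{M,T}<0\}\,,\qquad T_c:=\sup\{T\ge0\ :\ i_{M,T}=i_{M,0}+T\,\beta(M)\}\,.
\]

At $T=0$ the problem reduces to pure states. Lieb \cite{Lie} proved that the minimizer $\rho_0=M\,|\psi_0\rangle\langle\psi_0|$ is unique up to translations, with $\psi_0$ positive and radial. The case $T>0$ was first treated by Aki, Dolbeault and Sparber \cite{ADS}, under the further hypothesis
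\begin{itemize}
\item[($\beta$3)] $s\,\beta'(s)\le3\,\beta(s)$ for all $s>0$.
\end{itemize}
They obtained existence and orbital stability for $T<T^*$. In the \emph{polytropic} case $\beta(s)=s^p$, they showed that $T^*$ is finite for $p<7/5$ and infinite for $p>3$. Hypothesis ($\beta$3) gives them the negativity of the chemical potential. Without it, in particular for $p>3$, they left open both this sign and the existence of minimizers. They also asked whether minimizers are unique for $T>T_c$. Later, Choi, Hong and Seok \cite{CHS} established the semi-classical limit of these minimizers, still under ($\beta$3). After rescaling, their theorem gives $T^*=\infty$ for $5/3<p\le3$.

\begin{remark}
The exponent $5/3$ is the threshold of the energy-Casimir method of Guo and Rein \cite{GR} for the Vlasov-Poisson system. The quantum problem differs from the classical one in that it also has minimizers below this exponent.
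\end{remark}

Our aim is to remove ($\beta$3) altogether and to find the exact condition under which $T^*$ is finite. Let
\[
\Theta(M):=M^{4/3}\sup_{0<s\le M}\frac{s^{5/3}}{\beta(s)}\in(0,\infty]\,.
\]

\begin{theorem}\label{main}
Let $M>0$ and assume only ($\beta$1)--($\beta$2).
\begin{itemize}
\item[(i)] If $T<T^*$, then $i_{M,T}$ is attained and all minimizing sequences are relatively compact in $\A$ up to translations. If $T>T^*$, it is not attained. A minimizer $\rho$ at any $T>0$ has finite rank and satisfies
\[
\rho=(\beta')^{-1}\big((\mu-H_\rho)_+/T\big)\quad\text{with}\quad M\,\mu\le i_{M,T}-\tfrac23\,\Ek[\rho]<0\,.
\]
\item[(ii)] If $T<T^*$, the set of minimizers is orbitally stable for \eqref{flow}.
\item[(iii)] $T_c$ is finite and $0<T_c\le T^*$. Minimizers are pure for $T<T_c$ and mixed for $T>T_c$.
\item[(iv)] There is a universal constant $c>0$ such that $c\,\Theta(M)\le T^*\le\Theta(M)$. In particular,
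\[
T^*<\infty\quad\Longleftrightarrow\quad\liminf_{s\to0}\,\beta(s)/s^{5/3}>0\,.
\]
If $\beta(s)/s^{5/3}\to\infty$ as $s\to0$, then $i_{M,T^*}$ is attained as well.
\end{itemize}
\end{theorem}

For power laws the picture is more explicit. Let $C_*$ be the best constant in
\begin{equation}\label{HLS}
\tfrac12\,D(n,n)\le C_*\Big(\int_{\R^3}n\,\D x\Big)^{2/3}\int_{\R^3}n^{4/3}\,\D x\,,\qquad n\ge0\,,
\end{equation}
which follows from the Hardy-Littlewood-Sobolev and H\"older inequalities. Numerically, $C_*\approx1.092$, see \cite{LO}.

\begin{theorem}\label{poly}
Let $M>0$ and $\beta(s)=s^p$.
\begin{itemize}
\item[(i)] If $1<p<5/3$, then $T^*<\infty$ and minimizers exist if and only if $T\le T^*$.
\item[(ii)] If $p=5/3$, then $T^*=C_*^2\,M^{4/3}/(15\,\pi^{2/3})$ and minimizers exist if and only if $T<T^*$.
\item[(iii)] If $p>5/3$, minimizers exist for all $T\ge0$.
\item[(iv)] If $p>4/3$, then $T_c<T^*$. On the other hand, there is $p_0>1$ such that, for $1<p<p_0$, all minimizers are pure and $T_c=T^*=|i_{1,0}|\,M^{3-p}$.
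\end{itemize}
\end{theorem}

The uniqueness question of \cite{ADS} has a negative answer, even under ($\beta$3).

\begin{theorem}\label{nonunique}
\begin{itemize}
\item[(i)] Assume that $\liminf_{s\to0}\beta(s)/s^{5/3}=0<\limsup_{s\to0}\beta(s)/s^{5/3}$. Then, for every $M>0$, there are arbitrarily large $T$ at which $\FT$ has two minimizers with different spectra. Some of these functions $\beta$ satisfy ($\beta$3).
\item[(ii)] For $M=1$ and a suitable $\beta$ satisfying ($\beta$1)--($\beta$3), a pure and a mixed minimizer coexist at $T=T_c$.
\end{itemize}
\end{theorem}

These results also correct three statements about $T_c$ in \cite{ADS}; see Section~\ref{sec:conclusion}.

The main new step is the bound on $\mu$ in Theorem~\ref{main}~(i). We derive it from a \emph{universal eigenvalue inequality} going back to Yang \cite{Y} and to Harrell and Stubbe \cite{HS}, applied to each level set of the occupation numbers. The bound forces the free energy per unit mass to decrease with the mass, which excludes dichotomy without any decay estimate. It also controls the rank of minimizers, and this produces the exponent $5/3$. The compactness argument itself is Lions' method \cite{Li}, in the form used for density matrices in \cite{DFL,LeLe,ADS}.

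Section~\ref{sec:basic} contains preliminary material. The estimates on $\mu$ and on the rank are proved in Section~\ref{sec:binding} and lead to existence in Section~\ref{sec:exist}. Sections~\ref{sec:critical} and~\ref{sec:max} deal with $T_c$ and $T^*$, and Section~\ref{sec:nonunique} with non-uniqueness. Open questions are listed in Section~\ref{sec:conclusion}. A spectral gap estimate is postponed to the appendix.

\section{Basic properties of the free energy}\label{sec:basic}

\subsection{Elementary bounds and splitting}

Let $\rho\in\A_m$ with $0<m\le M$. The inequality $\int|u|^2\,|x-y|^{-1}\,\D x\le\norm u_{L^2}\norm{\nabla u}_{L^2}$ gives $V_\rho\le(m\,\Ek[\rho])^{1/2}$, hence
\begin{equation}\label{lower}
\FT[\rho]\ge\Ek[\rho]-\tfrac12\,m^{3/2}\,\Ek[\rho]^{1/2}\ge-\,m^3/16\,.
\end{equation}
We shall also use the standard estimates
\begin{equation}\label{standard}
\norm{n_\rho}_{L^3}\le C\,\norm{\nabla\sqrt{n_\rho}}_{L^2}^2\le C\,\Ek[\rho]\,,\qquad\norm{f*|\cdot|^{-1}}_{L^\infty}\le C\,\norm f_{L^1}^{1/2}\,\norm f_{L^3}^{1/2}\,.
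\end{equation}
They show that $V_\rho$ is continuous and vanishes at infinity. So $H_\rho$ has essential spectrum $[0,\infty)$. It has infinitely many negative eigenvalues, since $\liminf_{|x|\to\infty}|x|\,V_\rho(x)>0$. The lowest one is simple, with a positive eigenfunction, and all the corresponding eigenfunctions decay exponentially; see \cite[Chapter XIII]{RS}.

The function $\beta(s)/s$ increases strictly and tends to $0$ as $s\to0$. Therefore
\begin{equation}\label{entropy}
0<\tr\beta(\rho)\le\beta(m)\,,\quad\text{with equality if and only if $\rho$ is pure.}
\end{equation}
If $\rho$ has rank $N$, Jensen's inequality gives $\tr\beta(\rho)\ge N\beta(m/N)$. Finally, we recall two facts from \cite[Chapters 1 and 2]{Si}. First, $\sum_j|\lambda_j(\rho)-\lambda_j(\sigma)|\le\norm{\rho-\sigma}_{\mathfrak S_1}$, so that $\tr\beta(\cdot)$ is continuous in trace norm. Second, if non-negative operators converge weakly and their traces converge to the trace of the limit, then they converge in $\mathfrak S_1$.

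\begin{lemma}\label{split}
Let $(\rho_k)$ be bounded in $\A$, with $\tr\rho_k\le M$ and $\liminf\Ep[\rho_k]>0$. Up to translations and a subsequence, there are $\rho\in\A\setminus\{0\}$ and $\sigma_k\in\A$ with $\tr\sigma_k\le M$ such that
\[
\tr\rho_k=\tr\rho+\tr\sigma_k+o(1)\,,\qquad\FT[\rho_k]\ge\FT[\rho]+\FT[\sigma_k]+o(1)\,.
\]
If moreover $\tr\rho_k\to\tr\rho$ and $\FT[\rho_k]\to\FT[\rho]$, then $\rho_k\to\rho$ in $\A$.
\end{lemma}

\begin{proof}
The functions $\sqrt{n_{\rho_k}}$ are bounded in $H^1$. By the Hardy-Littlewood-Sobolev inequality they stay away from $0$ in $L^{12/5}$. Lions' vanishing lemma \cite[Part 2, Lemma I.1]{Li} then provides translations after which $\int_{|x|<1}n_{\rho_k}\,\D x\ge\delta>0$. Along a subsequence, $L\,\rho_k\,L$ converges weak-$*$ in $\mathfrak S_1$ to $L\,\rho\,L$ for some $\rho\in\A$.

Take smooth functions $\chi,\xi\ge0$ with $\chi^2+\xi^2=1$, $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. Set $\chi_R=\chi(\cdot/R)$ and $\xi_R=\xi(\cdot/R)$. As $\chi_R\,L^{-1}$ is compact, $\chi_R\,\rho_k\,\chi_R\to\chi_R\,\rho\,\chi_R$ in $\mathfrak S_1$ for each $R$. Hence $\rho\ne0$, and we can let $R_k\to\infty$ so slowly that $\rho_k':=\chi_{R_k}\,\rho_k\,\chi_{R_k}\to\rho$ in $\mathfrak S_1$. Put $\sigma_k:=\xi_{R_k}\,\rho_k\,\xi_{R_k}$. The claim on the traces is clear.

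The IMS formula gives $\Ek[\rho_k]\ge\Ek[\rho_k']+\Ek[\sigma_k]-C\,R_k^{-2}$. The Brown-Kosaki inequality \cite{BK} states that $\tr\beta(X\rho X)\le\tr(X\beta(\rho)X)$ for $0\le X\le1$, and yields $\tr\beta(\rho_k)\ge\tr\beta(\rho_k')+\tr\beta(\sigma_k)$. By \eqref{standard}, $V_{\rho_k'}\to V_\rho$ uniformly, so that
\[
\Ep[\rho_k]-\Ep[\rho_k']-\Ep[\sigma_k]=\int_{\R^3}V_{\rho_k'}\,n_{\sigma_k}\,\D x\le M\sup_{|x|\ge R_k}V_{\rho_k'}\to0\,.
\]
Along $(\rho_k')$ the potential energy and the entropy converge, and the kinetic energy is lower semi-continuous. This proves the inequality for $\FT$.

If $\tr\rho_k\to\tr\rho$, then $\rho_k\to\rho$ in $\mathfrak S_1$, so the potential energy and the entropy converge along $(\rho_k)$. If $\FT[\rho_k]\to\FT[\rho]$ too, then $\tr(L\,\rho_k\,L)\to\tr(L\,\rho\,L)$, whence convergence in $\A$.
\end{proof}

\subsection{Test states and maximal temperature}

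\begin{lemma}\label{test}
The function $T\mapsto i_{M,T}$ is non-positive, non-decreasing, concave and Lipschitz continuous on $[0,\infty)$. It is negative exactly for $T<T^*$, and there is no minimizer for $T>T^*$. Moreover $T^*\ge c\,\Theta(M)$ for a universal $c>0$.
\end{lemma}

\begin{proof}
Let $N\ge1$ and $k:=\lceil N^{1/3}\rceil\le2\,N^{1/3}$. Choose $N$ disjoint cubes of side $\ell$ inside a cube of side $k\,\ell$, and give the Dirichlet ground state of each of them the occupation number $M/N$. The resulting state has $\Ek=3\pi^2M/\ell^2$ and $\Ep\ge M^2/(2\sqrt3\,k\,\ell)$. The best choice of $\ell$ gives
\[
i_{M,T}\le-\,c_0\,M^3\,N^{-2/3}+T\,N\,\beta(M/N)\,,\qquad c_0:=(24\,\pi)^{-2}\,.
\]
Letting $N\to\infty$ we get $i_{M,T}\le0$. For $s\in(0,M]$, the choice $N=\lceil M/s\rceil\le2M/s$ shows that $T^*\ge2^{-5/3}\,c_0\,M^{4/3}\,s^{5/3}/\beta(s)$.

By \eqref{entropy}, $i_{M,T}$ is an infimum of affine functions of $T$ with slopes in $(0,\beta(M)]$. This gives monotonicity, concavity and Lipschitz continuity, and $i_{M,T}=0$ for $T\ge T^*$. A minimizer $\rho$ at $T>T^*$ would satisfy $\mathcal F_{T^*}[\rho]<0$, which is impossible.
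\end{proof}

\subsection{Euler-Lagrange equations}

The next statement is essentially in \cite{ADS}. We include the proof, since we need it at any temperature.

\begin{proposition}\label{EL}
Let $\rho\in\A_M$ be a minimizer at $T\ge0$ and define $\mu$ by
\begin{equation}\label{mu}
M\,\mu:=\tfrac{\D}{\D t}\FT[t\,\rho]_{|t=1}=\Ek[\rho]-2\,\Ep[\rho]+T\tr\big(\rho\,\beta'(\rho)\big)\,.
\end{equation}
Then $\mu\le0$ and
\begin{equation}\label{virial}
\Ep[\rho]=2\,\Ek[\rho]\,,\qquad i_{M,T}=T\tr\beta(\rho)-\Ek[\rho]\,.
\end{equation}
If $T=0$, then $\rho$ is pure. If $T>0$, then $\rho=(\beta')^{-1}\big((\mu-H_\rho)_+/T\big)$. That is, the $\psi_j$ with $\lambda_j>0$ span the spectral subspace of $H_\rho$ for $(-\infty,\mu)$, and their eigenvalues are
\begin{equation}\label{levels}
\mu_j=\mu-T\,\beta'(\lambda_j)\,.
\end{equation}
\end{proposition}

\begin{proof}
A unitary dilation multiplies $\Ek$ by $t^2$ and $\Ep$ by $t$, and preserves the entropy. This gives \eqref{virial}. Let $\sigma\in\A_M$ and $\rho_t:=\rho+t\,(\sigma-\rho)$ for $t\in(0,1]$. By Klein's convexity inequality,
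\[
\tr\beta(\rho_t)-\tr\beta(\rho)\le t\,\tr\big(\beta'(\rho_t)\,(\sigma-\rho)\big)\,,
\]
and $\beta'(\rho_t)\to\beta'(\rho)$ in operator norm as $t\to0$. With $G:=H_\rho+T\,\beta'(\rho)$, minimality therefore implies $\tr(G\,\sigma)\ge\tr(G\,\rho)=M\mu$. Taking $\sigma$ pure shows that $G\ge\mu$, and then $G\,\psi_j=\mu\,\psi_j$ whenever $\lambda_j>0$. This is \eqref{levels}. On $\ker\rho$ we have $H_\rho=G\ge\mu$. As $\beta'(\rho)$ is compact, $0$ lies in the spectrum of $G$, so $\mu\le0$. If $T=0$, the range of $\rho$ lies in the lowest eigenspace of $H_\rho$, which has dimension one.
\end{proof}

\section{An infinitesimal binding inequality}\label{sec:binding}

We start from Yang's second inequality for Schr\"odinger operators; see \cite{Y,HS} and \cite[Section 4]{AH}. It is usually stated for operators with discrete spectrum, so we give the short proof in our setting.

\begin{lemma}\label{yang}
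Let $\rho\in\A$ and $z<0$. Let $(\psi_j)_{j\in J}$ be an orthonormal eigenbasis of the spectral subspace of $H=H_\rho$ for $(-\infty,z)$, with eigenvalues $\mu_j$. Then
\[
\sum_{j\in J}(z-\mu_j)\le\frac43\sum_{j\in J}\norm{\nabla\psi_j}_{L^2}^2\,.
\]
\end{lemma}

\begin{proof}
The set $J$ is finite. Fix $a\in\{1,2,3\}$ and let $\phi_j:=x_a\,\psi_j$, which is in $L^2$ by exponential decay. We have $(H-\mu_j)\,\phi_j=-2\,\partial_a\psi_j$, so $\phi_j\in H^2(\R^3)$. An integration by parts gives $\langle\phi_j,(H-\mu_j)\,\phi_j\rangle=1$. Hence
\[
4\,\norm{\partial_a\psi_j}_{L^2}^2-(z-\mu_j)=\big\langle(H-z)\,\phi_j,(H-\mu_j)\,\phi_j\big\rangle\ge\sum_{l\in J}(\mu_l-z)(\mu_l-\mu_j)\,|\langle\psi_l,x_a\psi_j\rangle|^2\,,
\]
by the spectral theorem, because $(t-z)(t-\mu_j)\ge0$ for $t\ge z$. We sum over $j\in J$ and symmetrize in $(j,l)$. The right-hand side becomes $\frac12\sum_{j,l}(\mu_l-\mu_j)^2\,|\langle\psi_l,x_a\psi_j\rangle|^2\ge0$. It remains to sum over $a$.
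\end{proof}

\begin{proposition}\label{key}
Every minimizer $\rho\in\A_M$, at any $T\ge0$, satisfies
\[
M\,\mu\le i_{M,T}-\tfrac23\,\Ek[\rho]\,.
\]
\end{proposition}

\begin{proof}
By \eqref{mu} and \eqref{virial},
\[
M\,\mu-i_{M,T}=-\,2\,\Ek[\rho]+T\sum_j\big(\lambda_j\,\beta'(\lambda_j)-\beta(\lambda_j)\big)\,,
\]
so we may assume that $T>0$. For $s>0$ let $z:=\mu-T\,\beta'(s)<0$. By Proposition~\ref{EL}, the eigenvalues of $H_\rho$ below $z$ are exactly the $\mu_j$ with $\lambda_j>s$. Lemma~\ref{yang} thus reads
\[
T\sum_{j:\,\lambda_j>s}\big(\beta'(\lambda_j)-\beta'(s)\big)\le\frac43\sum_{j:\,\lambda_j>s}\norm{\nabla\psi_j}_{L^2}^2\,.
\]
Integration over $s\in(0,\infty)$ gives $T\sum_j\big(\lambda_j\,\beta'(\lambda_j)-\beta(\lambda_j)\big)\le\frac43\,\Ek[\rho]$, and the claim follows.
\end{proof}

In particular $\mu<0$, even when $i_{M,T}=0$. A comparison with the hydrogen atom now bounds the rank.

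\begin{corollary}\label{rank}
Let $\rho\in\A_M$ be a minimizer at $T>0$ and set $s_\rho:=M^{-7/2}\,\Ek[\rho]^{3/2}$. Then the rank of $\rho$ is at most $M/s_\rho$. Furthermore
\begin{equation}\label{srho}
0<s_\rho\le M\qquad\text{and}\qquad T\,\beta(s_\rho)\le M^{4/3}\,s_\rho^{5/3}\,.
\end{equation}
\end{corollary}

\begin{proof}
Since $\mu<0$, the rank $N$ is finite. Let $\Pi$ be the projection on the range of $\rho$ and $z:=\mu/3$. Then $\tr\big(\Pi\,(H_\rho-z)\big)\le-\frac23\,N\,|\mu|$.

The operator $H_\rho$ is the average of the operators $-\Delta-M/|x-y|$ for the probability measure $n_\rho(y)\,\D y/M$. Their negative eigenvalues are $-M^2/(4\nu^2)$, with multiplicity $\nu^2$, $\nu\ge1$. Therefore
\[
-\tr\big(\Pi\,(H_\rho-z)\big)\le\sum_{\nu\ge1}\Big(\frac{M^2}4-\nu^2\,|z|\Big)_+\le\int_0^\infty\Big(\frac{M^2}4-t^2\,|z|\Big)_+\D t=\frac{M^3}{12\,\sqrt{|z|}}\,.
\]
By Proposition~\ref{key}, $|\mu|\ge2\,\Ek[\rho]/(3M)$. We conclude that
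\[
N\le\frac{\sqrt3}8\,\frac{M^3}{|\mu|^{3/2}}\le\frac9{16\sqrt2}\,\frac M{s_\rho}\le\frac M{s_\rho}\,.
\]
So $s_\rho\le M/N\le M$. Finally, the monotonicity of $\beta(s)/s$, \eqref{virial} and $i_{M,T}\le0$ give
\[
T\,M\,\frac{\beta(s_\rho)}{s_\rho}\le T\,N\,\beta(M/N)\le T\tr\beta(\rho)\le\Ek[\rho]=M^{7/3}\,s_\rho^{2/3}\,.\qedhere
\]
\end{proof}

\section{Existence of minimizers below $T^*$}\label{sec:exist}

We fix $M>0$ and $T\ge0$, and minimize the free energy \emph{per unit mass} among all states of mass at most $M$:
\[
\mathsf e:=\inf\Big\{\frac{\FT[\rho]}{\tr\rho}\ :\ \rho\in\A\,,\ 0<\tr\rho\le M\Big\}\,,\qquad\mathcal G[\rho]:=\FT[\rho]-\mathsf e\,\tr\rho\,.
\]
By \eqref{lower} and Lemma~\ref{test}, $-M^2/16\le\mathsf e\le i_{M,T}/M\le0$. Also $\mathcal G[\rho]\ge0$ if $\tr\rho\le M$.

\begin{lemma}\label{ratio}
Let $\rho_k\in\A$ satisfy $\tr\rho_k\le M$, $\mathcal G[\rho_k]\to0$ and $\liminf\Ep[\rho_k]>0$. Up to translations and a subsequence, $\rho_k$ converges in $\A$ to some $\rho\in\A_M$, and $\FT[\rho]=\mathsf e\,M=i_{M,T}$.
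\end{lemma}

\begin{proof}
The sequence is bounded in $\A$ by \eqref{lower}. Lemma~\ref{split} gives $\rho\ne0$ with $m:=\tr\rho\le M$ and $\mathcal G[\rho_k]\ge\mathcal G[\rho]+\mathcal G[\sigma_k]+o(1)$. Both terms on the right are non-negative, so $\mathcal G[\rho]=0$. Thus $\rho$ is a minimizer of mass $m$ and $i_{m,T}=\mathsf e\,m$.

If $m<M$, then $t\mapsto\mathcal G[t\,\rho]$ has a local minimum at $t=1$. By \eqref{mu}, this means that $m\,\mu=\mathsf e\,m=i_{m,T}$, contrary to Proposition~\ref{key}. Hence $m=M$. It follows that $\tr\rho_k\to M$ and $\FT[\rho_k]\to\FT[\rho]$, and Lemma~\ref{split} gives convergence in $\A$.
\end{proof}

\begin{proposition}\label{exist}
Let $T\ge0$. A minimizing sequence for $i_{M,T}$ with $\liminf\Ep[\rho_k]>0$ converges in $\A$ to a minimizer, up to translations and a subsequence. If $T<T^*$, this applies to all minimizing sequences, and the \emph{binding inequality} $i_{M,T}<i_{m,T}+i_{M-m,T}$ holds for $0<m<M$.
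\end{proposition}

\begin{proof}
We claim that $\mathsf e=i_{M,T}/M$. This is clear if $\mathsf e=0$. If $\mathsf e<0$, take a minimizing sequence for $\mathsf e$. By \eqref{lower} its masses stay away from $0$. Since $\Ep\ge-\FT$, Lemma~\ref{ratio} applies and proves the claim.

Consequently $\mathcal G\to0$ along any minimizing sequence for $i_{M,T}$, and the first assertion follows from Lemma~\ref{ratio}. If $T<T^*$, then $\liminf\Ep[\rho_k]\ge-i_{M,T}>0$. In that case we also have $i_{m,T}>\mathsf e\,m$ for $0<m<M$. Otherwise, Lemma~\ref{ratio} would make a sequence in $\A_m$ converge to an element of $\A_M$. Adding these inequalities for $m$ and $M-m$ ends the proof.
\end{proof}

Together with Lemma~\ref{test}, Proposition~\ref{EL} and Section~\ref{sec:binding}, this proves Theorem~\ref{main}~(i). Part (ii) follows by the argument of Cazenave and Lions \cite{CL}.

\begin{corollary}
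Let $T<T^*$ and let $\mathfrak M_M$ be the set of minimizers. For every $\e>0$ there is $\delta>0$ such that each solution of \eqref{flow} in $\A_M$ with ${\rm dist}(\rho(0),\mathfrak M_M)\le\delta$ satisfies $\sup_t{\rm dist}(\rho(t),\mathfrak M_M)\le\e$.
\end{corollary}

\begin{proof}
Otherwise there are solutions $\rho_k$ and times $t_k$ with ${\rm dist}(\rho_k(0),\mathfrak M_M)\to0$ and ${\rm dist}(\rho_k(t_k),\mathfrak M_M)>\e$. The functional $\FT$ is continuous on $\A$ and $\mathfrak M_M$ is compact up to translations. So $\FT[\rho_k(t_k)]=\FT[\rho_k(0)]\to i_{M,T}$, which contradicts Proposition~\ref{exist}.
\end{proof}

\section{Critical temperature for mixed states}\label{sec:critical}

Let $\rho_0=M\,|\psi_0\rangle\langle\psi_0|$ be Lieb's minimizer. Denote by $\mu_0^0<\mu_1^0<0$ the two lowest eigenvalues of $H_{\rho_0}$ and by $g:=\mu_1^0-\mu_0^0$ their gap.

\begin{lemma}\label{limit}
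Let $\rho_k\in\A_M$ be mixed minimizers, for temperatures $T_k$ and functions $\beta_k$ satisfying ($\beta$1)--($\beta$2). If $\EH[\rho_k]\to i_{M,0}$, then $\liminf T_k\,\beta_k'(M)\ge g$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{exist} at $T=0$ and Lieb's uniqueness theorem. After translations, every subsequence has a further subsequence converging to $\rho_0$ in $\A$. Along it, $V_{\rho_k}\to V_{\rho_0}$ uniformly, so the gap between the two lowest eigenvalues of $H_{\rho_k}$ tends to $g$. Both levels are occupied because $\rho_k$ is mixed. By \eqref{levels}, their gap is at most $T_k\,\beta_k'(M)$.
\end{proof}

The following proposition contains Theorem~\ref{main}~(iii).

\begin{proposition}\label{Tc}
We have
\[
0<T_c\le\frac{|i_{M,0}|}{\beta(M)}\le T^*\qquad\text{and}\qquad T_c\le\frac g{\beta'(M)}\,.
\]
The state $\rho_0$ is a minimizer for $T\le T_c$. All minimizers are pure for $T<T_c$ and mixed for $T>T_c$. If $T_c<\min\{T^*,g/\beta'(M)\}$, there is also a mixed minimizer at $T_c$.
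\end{proposition}

\begin{proof}
By \eqref{entropy}, $T\mapsto i_{M,T}-T\,\beta(M)$ is continuous and non-increasing. Hence $i_{M,T}\le i_{M,0}+T\,\beta(M)=\FT[\rho_0]$, with equality exactly for $T\le T_c$. With $i_{M,T}\le0$, this gives $T_c\le|i_{M,0}|/\beta(M)\le T^*$.

A pure state has free energy at least $\FT[\rho_0]$, so it is not a minimizer for $T>T_c$. A mixed minimizer $\rho$ at $T<T_c$ would satisfy $\mathcal F_{T_c}[\rho]<i_{M,T}+(T_c-T)\,\beta(M)=i_{M,T_c}$, which is absurd.

Assume that $T_c<\min\{T^*,g/\beta'(M)\}$ and take minimizers $\rho_k$ at temperatures $T_k\downarrow T_c$. They are mixed and form a minimizing sequence for $i_{M,T_c}$. Up to translations and a subsequence, they converge to a minimizer $\rho$. If $\rho$ were pure, then $\EH[\rho_k]\to i_{M,0}$, and Lemma~\ref{limit} would give $T_c\,\beta'(M)\ge g$. So $\rho$ is mixed. There is no mixed minimizer at $T=0$, so this also proves that $T_c>0$.

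Finally, Proposition~\ref{EL} for $\rho_0$ at $T_c$ gives $\mu_0^0+T_c\,\beta'(M)=\mu\le\mu_1^0$.
\end{proof}

\begin{lemma}\label{gap}
The gap satisfies $|i_{M,0}|<M\,g\le\frac43\,|i_{M,0}|$.
\end{lemma}

The upper bound is Lemma~\ref{yang} with $z=\mu_1^0$, since $\Ek[\rho_0]=|i_{M,0}|$. The lower bound is proved in the appendix.

\begin{proof}[Proof of Theorem~\ref{poly}~(iv)]
If $p>4/3$, then $T_c\le g/\beta'(M)\le\frac4{3p}\,|i_{M,0}|/\beta(M)<T^*$.

For the second claim, we multiply a state of mass $1$ by $M$ and contract it by the factor $M$. This turns $\FT$ into $M^{-3}\,\mathcal F_{M^{3-p}\,T}$, so we may take $M=1$. Suppose that $\rho_k$ is a mixed minimizer for an exponent $p_k$ and a temperature $T_k>0$, where $p_k\to1$ and $p_k\le7/6$. By \eqref{srho}, $T_k\le s_{\rho_k}^{1/2}\le1$. The rank of $\rho_k$ is thus at most $T_k^{-2}$, and $\tr\rho_k^{p_k}\ge T_k^{2(p_k-1)}$. It follows that
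\[
0\le\e_k:=T_k\,\big(1-\tr\rho_k^{p_k}\big)\le\max_{0\le t\le1}\big(t-t^{2p_k-1}\big)\to0\,.
\]
The free energy of $\rho_k$ equals $\EH[\rho_k]+T_k-\e_k$ and is at most $\min\{0,i_{1,0}+T_k\}$. Hence $\EH[\rho_k]\to i_{1,0}$ and $T_k\le|i_{1,0}|+\e_k$. Lemma~\ref{limit} gives $g\le|i_{1,0}|$, contrary to Lemma~\ref{gap}.

So there are no mixed minimizers when $p$ is close to $1$. By Propositions~\ref{exist} and~\ref{Tc}, $T_c=T^*=|i_{1,0}|$ in that case.
\end{proof}

\section{Estimates on the maximal temperature}\label{sec:max}

\begin{proposition}\label{max}
We have $T^*\le\Theta(M)$. If $T^*<\infty$, then $i_{M,T^*}$ is attained if and only if
\begin{equation}\label{slope}
\lim_{T\uparrow T^*}\frac{|i_{M,T}|}{T^*-T}>0\,.
\end{equation}
This is the case if $\beta(s)/s^{5/3}\to\infty$ as $s\to0$.
\end{proposition}

\begin{proof}
For $0<T<T^*$ there is a minimizer $\rho_T$, and \eqref{srho} gives $T\le\Theta(M)$.

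Let $T^*<\infty$. The limit in \eqref{slope} exists by concavity. If $\rho$ is a minimizer at $T^*$, then $i_{M,T}\le-(T^*-T)\tr\beta(\rho)$, so \eqref{slope} holds.

As $T\uparrow T^*$, the states $\rho_T$ are minimizing for $i_{M,T^*}=0$. By Proposition~\ref{exist} and \eqref{virial}, this infimum is attained as soon as $\Ek[\rho_T]$ stays away from $0$. Under \eqref{slope} this is true, because $\mathcal F_{T^*}[\rho_T]\ge0$ implies
\[
\Ek[\rho_T]\ge T\tr\beta(\rho_T)\ge T\,\frac{|i_{M,T}|}{T^*-T}\,.
\]
If $\beta(s)/s^{5/3}\to\infty$, it is true by \eqref{srho}.
\end{proof}

With Lemma~\ref{test}, this completes the proof of Theorem~\ref{main}, and hence of Theorem~\ref{poly}~(i) and (iii). For the borderline exponent we use the sharp Lieb-Thirring inequality of Laptev and Weidl \cite{LW}: for $0\le W\in L^4(\R^3)$,
\begin{equation}\label{LW}
\tr(-\Delta-W)_-^{5/2}\le\iint\big(|\xi|^2-W(x)\big)_-^{5/2}\,\frac{\D x\,\D\xi}{(2\pi)^3}=\frac5{512\,\pi}\int_{\R^3}W^4\,\D x\,.
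\end{equation}
The duality argument in Step 1 below is that of \cite{LP,DFLP}.

\begin{proof}[Proof of Theorem~\ref{poly}~(ii)]
For $T>0$, set
\[
b:=\Big(\frac3{5\,T}\Big)^{3/2}\,,\qquad a:=\frac b{256\,\pi}\,,\qquad\kappa:=\tfrac34\,(4a)^{-1/3}=\pi^{1/3}\sqrt{15\,T}\,.
\]
The claimed value of $T^*$ is the temperature at which $\kappa=C_*\,M^{2/3}$.

\medskip\noindent\emph{Step 1: Lower bound on $\FT$.} For $t\in\R$, the minimum of $t\,s+T\,s^{5/3}$ over $s\ge0$ is $-\frac25\,b\,t_-^{5/2}$. It is attained at $s=b\,t_-^{3/2}$. We apply this with $t=\langle\psi_j,(-\Delta-W)\,\psi_j\rangle$ and $s=\lambda_j$. Jensen's inequality and \eqref{LW} then give
\[
\tr\big((-\Delta-W)\,\rho\big)+T\tr\rho^{5/3}\ge-\tfrac25\,b\,\tr(-\Delta-W)_-^{5/2}\ge-\,a\int_{\R^3}W^4\,\D x\,.
\]
With $W=(n_\rho/4a)^{1/3}$ we obtain, for $\rho\in\A_M$,
\begin{equation}\label{TF}
\FT[\rho]\ge\kappa\int_{\R^3}n_\rho^{4/3}\,\D x-\tfrac12\,D(n_\rho,n_\rho)\ge\big(\kappa-C_*\,M^{2/3}\big)\int_{\R^3}n_\rho^{4/3}\,\D x\,.
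\end{equation}
So $i_{M,T}=0$ if $\kappa\ge C_*\,M^{2/3}$.

\medskip\noindent\emph{Step 2: Coherent states.} Let $0\le n\in C_c(\R^3)$ have mass $M$, and let $\gamma\in C_c^\infty(\R^3)$ be real with $\norm\gamma_{L^2}=1$. Set $W=(n/4a)^{1/3}$, $f(y,\xi)=b\,(W(y)-|\xi|^2)_+^{3/2}$ and $\gamma_{y,\xi}(x)=e^{i\xi\cdot x}\,\gamma(x-y)$. Then
\[
\int f\,\frac{\D\xi}{(2\pi)^3}=4\,a\,W^3=n\,,\qquad\int\big(|\xi|^2f+T\,f^{5/3}\big)\,\frac{\D\xi}{(2\pi)^3}=W\,n-a\,W^4=\kappa\,n^{4/3}\,.
\]
Consider $\rho:=(2\pi)^{-3}\iint f\,|\gamma_{y,\xi}\rangle\langle\gamma_{y,\xi}|\,\D y\,\D\xi$. By the usual identities \cite[Chapter 12]{LL}, its density is $n*\gamma^2$ and its kinetic energy is $(2\pi)^{-3}\iint|\xi|^2f+M\,\norm{\nabla\gamma}_{L^2}^2$. Jensen's inequality for each eigenvalue gives the Berezin-Lieb bound $\tr\rho^{5/3}\le(2\pi)^{-3}\iint f^{5/3}$. Applying this construction to $\e^3\,n(\e\,\cdot)$ and $\e^{3/2}\,\gamma(\e\,\cdot)$, we find
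\[
i_{M,T}\le\e\,\Big[\kappa\int_{\R^3}n^{4/3}\,\D x-\tfrac12\,D(n*\gamma^2,n*\gamma^2)\Big]+\e^2\,M\,\norm{\nabla\gamma}_{L^2}^2\,.
\]
If $\kappa<C_*\,M^{2/3}$, the bracket is negative when $n$ is almost optimal in \eqref{HLS} and $\gamma$ is concentrated enough near $0$. Taking $\e$ small gives $i_{M,T}<0$. This identifies $T^*$.

\medskip\noindent\emph{Step 3: No minimizer at $T^*$.} Let $\rho$ be one. By \eqref{TF}, $n_\rho$ is optimal in \eqref{HLS}. The state $\rho$ has finite rank and its range contains the ground state of $H_\rho$, so $n_\rho$ is continuous and positive everywhere. We may therefore vary $n_\rho$ in \eqref{HLS} by arbitrary functions of $C_c(\R^3)$, which gives
\[
V_\rho=\tfrac43\,C_*\,M^{2/3}\,n_\rho^{1/3}+\tfrac23\,C_*\,M^{-1/3}\int_{\R^3}n_\rho^{4/3}\,\D x\quad\text{on }\R^3\,.
\]
This is impossible, since $V_\rho$ vanishes at infinity.
\end{proof}

\section{Non-uniqueness of minimizers}\label{sec:nonunique}

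\begin{proof}[Proof of Theorem~\ref{nonunique}~(i)]
By Theorem~\ref{main}~(iv), $T^*=\infty$. By \eqref{virial}, two minimizers at the same temperature with the same non-zero eigenvalues, counted with multiplicity, have the same kinetic energy. So, if the claim fails, there is $T_1>0$ such that $s_\rho$ takes a single value $s(T)$ on the minimizers at each $T\ge T_1$.

If $T_k\to T$, minimizers at $T_k$ form a minimizing sequence for $i_{M,T}$. By Proposition~\ref{exist}, $s(\cdot)$ is therefore continuous on $[T_1,\infty)$. By \eqref{srho}, $\beta(s(T))\le M^3/T$, so $s(T)\to0$ as $T\to\infty$. Given $T_2\ge T_1$, every $s\in(0,s(T_2)]$ is thus of the form $s(T)$ with $T\ge T_2$. For such $s$, \eqref{srho} gives $\beta(s)/s^{5/3}\le M^{4/3}/T_2$. As $T_2$ is arbitrary, $\beta(s)/s^{5/3}\to0$, contrary to the assumption.

For an example, let $s_k=2^{-k^2}$, $k\ge0$. Define $\beta'(s)=s^{2/3}$ for $s\ge1$ and at each $s_k$, and interpolate linearly on each $[s_{k+1},s_k]$. Then $\beta'$ is concave and strictly increasing, so $\frac12\,s\,\beta'(s)\le\beta(s)\le s\,\beta'(s)$. Hence ($\beta$1)--($\beta$3) hold and $\beta(s_k)\ge\frac12\,s_k^{5/3}$. At $r_k=\sqrt{s_k\,s_{k+1}}$ we have $\beta'(r_k)\le s_{k+1}^{2/3}+r_k\,s_k^{-1/3}$, whence
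\[
\beta(r_k)/r_k^{5/3}\le(s_{k+1}/s_k)^{1/3}+(s_{k+1}/s_k)^{1/6}\to0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonunique}~(ii)]
Let $M=1$, $\beta(s)=2\,s^3-s^4$ for $s\le1$ and $\beta(s)=s^2$ for $s\ge1$. Then ($\beta$1)--($\beta$3) hold, $\beta'(1)=2$ and $T^*=\infty$. Let $\psi_1$ be a real normalized eigenfunction of $H_{\rho_0}$ for $\mu_1^0$. It is continuous and changes sign, so $h:=\psi_1^2-\psi_0^2\not\equiv0$ and $D(h,h)>0$. For $\rho_\e:=(1-\e)\,|\psi_0\rangle\langle\psi_0|+\e\,|\psi_1\rangle\langle\psi_1|$ we compute
\[
\EH[\rho_\e]=i_{1,0}+\e\,g-\tfrac12\,\e^2\,D(h,h)\,,\qquad\tr\beta(\rho_\e)=1-2\,\e+4\,\e^3-2\,\e^4\,.
\]
At $T=g/2$ this gives $\FT[\rho_\e]<i_{1,0}+T\,\beta(1)$ for small $\e>0$. Hence $T_c<g/\beta'(1)$, and Proposition~\ref{Tc} provides both a pure and a mixed minimizer at $T_c$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

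It is stated in \cite{ADS} that, under ($\beta$1)--($\beta$3), one has $T_c<T^*$ and $T_c=g/\beta'(M)$, and that all minimizers at $T_c$ are pure. See the abstract, Proposition 5.4 and Theorem 1.1~(iii) of the arXiv version. Theorem~\ref{poly}~(iv) shows that the first statement fails for $p$ close to $1$. The example of Theorem~\ref{nonunique}~(ii) contradicts the other two. The argument given there uses $\beta(M)\le\tr\beta(\rho)$, whereas \eqref{entropy} goes the other way. What remains true is recorded in Proposition~\ref{Tc}.

Some questions are not settled here. Our examples of non-uniqueness are not power laws, and uniqueness for $\beta(s)=s^p$ and $T>T_c$ remains open. The exponent $p_0$ comes from a compactness argument, and we only know that $1<p_0\le4/3$. Finally, when $\liminf_{s\to0}\beta(s)/s^{5/3}$ is positive and finite, existence at $T=T^*$ is decided by \eqref{slope}, but we have evaluated this criterion only for $\beta(s)=s^{5/3}$.

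\appendix
\section{Proof of the lower bound in Lemma~\ref{gap}}

By scaling we take $M=1$. Let $K:=|i_{1,0}|$ and $V:=V_{\rho_0}$, a radial function. By \eqref{virial}, $\mu_0^0=-3K$, so we have to prove that $\mu_1^0>-2K$. A Gaussian test function gives $K\ge1/(12\pi)$, hence $4K>2/19$.

Newton's theorem gives $V(r)\le1/r$. Moreover $\int_0^\infty V'(r)^2\,r^2\,\D r=2\,\Ep[\rho_0]=4K$, so $V(r)\le(4K/r)^{1/2}$ by the Cauchy-Schwarz inequality. In the variable $4Kx$, the operator $H_{\rho_0}+2K$ is therefore bounded from below by
\[
\tfrac{8K}{19}\,\big(-(1+\delta)\,\Delta+U\big)\,,\qquad U(r):=\tfrac{19}4-\tfrac{19}2\,\min\{r^{-1},r^{-1/2}\}\,,
\]
with $\delta=38K-1>0$.

Suppose that $\mu_1^0\le-2K$. Choose a corresponding eigenfunction which, in the new variable, is $u(r)/r$ times a spherical harmonic of degree $l$, with $u\in H_0^1(0,\infty)$ real. We shall use the following classical fact. If $v>0$ is $C^1$ and piecewise $C^2$ on an open interval $I$ and $-v''+Q\,v\ge0$, then $\int_I(\phi'^2+Q\,\phi^2)\,\D r\ge0$ for all $\phi\in C_c^\infty(I)$. For the potentials below, this extends to $\phi\in H_0^1(I)$ by Hardy's inequality.

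\medskip\noindent\emph{Case 1: $l\ge1$.} Then $\int_0^\infty(u'^2+Q\,u^2)\,\D r<0$ with $Q=2/r^2+U$. Define
\[
v(r):=r^2\,e^{-2r/3-r^2/2}\quad(r\le1)\,,\qquad v(r):=A\,(50\,r^2-9\,r-2)\,e^{-2r}\quad(r\ge1)\,,
\]
where $A>0$ makes $v$ continuous. Both pieces have $v'/v=1/3$ at $r=1$, so $v$ is $C^1$. For $r>1$,
\[
A^{-1}\,e^{2r}\,(-v''+Q\,v)=\tfrac{75}2\,r^2-\tfrac{327}4\,r+48+r^{-1}-4\,r^{-2}\,.
\]
This function is convex on $[1,\infty)$, with value $3/4$ and slope $1/4$ at $r=1$, so it is positive. For $r<1$,
\[
36\,r\,(-v''+Q\,v)/v=P(\sqrt r)\,,\qquad P(y):=96-342\,y+335\,y^2-48\,y^4-36\,y^6\,.
\]
The function $P''$ decreases on $[0,1]$ and vanishes at some $y_0\in(3/5,1)$. We have $P(3/5)>3$ and $0<P'(3/5)<2$. By convexity, $P>0$ on $[0,y_0]$. By concavity and $P(1)=5$, $P>0$ on $[y_0,1]$. Thus $-v''+Q\,v\ge0$ on $(0,\infty)$, a contradiction.

\medskip\noindent\emph{Case 2: $l=0$.} The eigenfunction is orthogonal to $\psi_0>0$, so $u$ vanishes at some $r_0>0$. Testing the eigenvalue equation with the restrictions of $u$, we get $\int_I(u'^2+U\,u^2)\,\D r<0$ for both $I=(0,r_0)$ and $I=(r_0,\infty)$.

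If $r_0\ge2/3$, then $v(r):=(r^2-\frac23\,r)\,e^{-2r}$ is positive on $(r_0,\infty)$. There, $U\ge\frac{19}4-\frac{19}{2r}$ gives
\[
e^{2r}\,(-v''+U\,v)\ge\tfrac34\,r^2-2\,r+\tfrac53>0\,,
\]
a contradiction. If $r_0<2/3$, normalize $u$ in $L^2(0,r_0)$ and let $k:=\norm{u'}_{L^2(0,r_0)}\ge\pi/r_0>4$. The inequality used for \eqref{lower} gives $\int_0^{r_0}u^2\,r^{-1}\,\D r\le k$, hence $\int_0^{r_0}u^2\,r^{-1/2}\,\D r\le\sqrt k$. Therefore
\[
\int_0^{r_0}(u'^2+U\,u^2)\,\D r\ge k^2-\tfrac{19}2\,\sqrt k+\tfrac{19}4>0\,,
\]
again a contradiction.\qed

\end{document}
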